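\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tikz}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pal}{\mathrm{PAL}}
\newcommand{\Dyck}{\mathrm{DYCK}}
\newcommand{\VPnc}{\mathsf{VP}_{\mathrm{nc}}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Separating Non-Commutative Circuits\\ by the Shapes of Their Parse Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
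Limaye, Malod and Srinivasan \cite{LMS16} graded non-commutative circuits by their \emph{non-skew depth}, and showed that increasing this parameter by a constant factor can decrease the size exponentially. Their work leaves open how much a single extra level is worth. We determine this for every level, and then extend the separation to all restrictions on parse trees that are closed under minors. Over every field, we prove the following.
\begin{quote}
For every binary tree $\tau$ with $\ell$ leaves, there is an explicit $n$-variate polynomial, of arbitrarily large degree $d$, such that
\begin{itemize}
\item it has a circuit of size $O(nd)$ whose non-skew gates are arranged exactly as $\tau$;
\item any circuit for it whose parse trees avoid $\tau$ has size at least $n^{\floor{d/(400\ell^5)}}/d^2$.
\end{itemize}
\end{quote}
For non-skew depth $k+1$ versus $k$ we obtain the sharper exponent $\Theta(d/k)$, which is the best possible. We also get an exponential hierarchy for the Strahler number of a circuit, up to a constant fraction of its maximum value.
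\end{abstract}

\section{Introduction}

An algebraic circuit builds a polynomial from variables and field constants using additions and multiplications. We work in the ring $\F\langle x_1,\ldots,x_n\rangle$, where the variables do not commute and monomials are words. Each monomial that a circuit produces comes with a bracketing, recorded by a \emph{parse tree}. A well-studied way of restricting a circuit is to limit the bracketings it may use.

The first result of this kind is due to Nisan \cite{N91}. An algebraic branching program extends a word one letter at a time, always at the same end. Nisan showed that such programs need exponential size to compute the sum of all palindromes. This polynomial is easy for \emph{skew} circuits, in which every product gate has an input that is a variable or a constant, because they may extend a word at either end.

Limaye, Malod and Srinivasan \cite{LMS16} proved that the square of the palindrome polynomial is in turn exponentially hard for skew circuits. They also introduced the \emph{non-skew depth} of a circuit, which is the largest number of non-skew product gates on a path from an input to the output. For each $k$, they gave an $n$-variate polynomial of degree $d$ that requires size $n^{\Omega(d/k)}$ at non-skew depth $k$, but has small circuits of non-skew depth $O(k)$. Later works treated circuits with a unique parse tree, with few parse trees, or with other conditions on their shapes \cite{LMP19,LLS19,FLOS20}.

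The question we address is how finely the power of a circuit depends on its parse trees. Is there an exponential gap between non-skew depth $k$ and $k+1$, as there is for $k=0$? More generally, is there any pattern of multiplications that a circuit can always do without? We show that the gap between consecutive levels is as large as it can be, and that no pattern is dispensable.

Throughout, $\F$ is an arbitrary field, $n\ge2$, and logarithms are in base $2$. Circuits need not be homogeneous, and may use cancellations freely.

\subsection{Skeletons and the Polynomials That Realise Them}

A \emph{tree} is a rooted ordered tree in which every node has zero or two children. An \emph{embedding} of a tree $\tau$ in a tree $\sigma$ is an injective map $\phi$ between their nodes such that $u$ is an ancestor of $v$ if and only if $\phi(u)$ is an ancestor of $\phi(v)$. If there is one, then $\tau$ is a \emph{minor} of $\sigma$. Embeddings need not respect the order of children.

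The \emph{shape} of a parse tree is the tree that describes how it brackets its variables. If we delete the leaves of the shape and contract the nodes that are left with one child, we get the \emph{skeleton}. This removes all multiplications by a single letter. Formal definitions appear in Section~\ref{sec:prelim}.

Our hard polynomials are palindromes nested according to a tree. For a word $w$, we write $w^R$ for its reversal.

\begin{definition}[Nested Palindromes]\label{def:pal}
Let $\tau$ be a tree, $X=\{x_1,\ldots,x_n\}$ and $L\ge1$. For a node $v$ of $\tau$, set
\[
P_v=\begin{cases}
\sum_{w\in X^L} w\,w^R & \text{if $v$ is a leaf},\\[2pt]
\sum_{w\in X^L} w\,P_{v'}P_{v''}\,w^R & \text{if $v$ has left child $v'$ and right child $v''$}.
\end{cases}
\]
Then $\Pal_{\tau,L}$ is the polynomial at the root. If $\tau$ has $\ell$ leaves, its degree is $d=2L(2\ell-1)$.
\end{definition}

\subsubsection*{A Few Examples}

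A single leaf gives Nisan's polynomial, and the tree with two leaves gives its square. The \emph{comb} of depth $k$ is the tree with $k$ internal nodes in which every left child is a leaf. A circuit of non-skew depth $k$ has only skeletons of depth at most $k$, so none of them has the comb of depth $k+1$ as a minor. Excluding a complete tree instead amounts to bounding the Strahler number, which we discuss in Section~\ref{sec:other}.

\subsection{Our Main Results}

The first theorem separates consecutive levels of the hierarchy.

\begin{restatable}[Separating Non-Skew Depth $k$ from $k+1$]{theorem}{thmDepth}\label{thm:depth}
Let $k\ge0$, let $\tau$ be the comb of depth $k+1$, and let $d=2L(2k+3)$ be the degree of $\Pal_{\tau,L}$. Then
\begin{enumerate}
\item $\Pal_{\tau,L}$ has a circuit of size $O(nd)$ and non-skew depth $k+1$;
\item any circuit of non-skew depth at most $k$ computing it has size at least $n^{\floor{d/(48k+72)}}/d^2$.
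\end{enumerate}
\end{restatable}

No other polynomial can improve the exponent by more than a constant factor (Observation~\ref{obs:upper}). The second theorem applies to every tree.

\begin{restatable}[Every Skeleton Can Be Forced]{theorem}{thmMinor}\label{thm:minor}
Let $\tau$ be a tree with $\ell$ leaves, and let $d$ be the degree of $\Pal_{\tau,L}$. Then
\begin{enumerate}
\item $\Pal_{\tau,L}$ has a circuit of size $O(nd)$ in which every parse tree has skeleton $\tau$;
\item any circuit of size less than $n^{\floor{d/(400\ell^5)}}/d^2$ computing it has a parse tree whose skeleton has $\tau$ as a minor.
\end{enumerate}
\end{restatable}

\subsubsection*{Relation to Earlier Work}

The closest result is that of \cite{LMS16}. A collapse of two consecutive levels would propagate upwards, so their theorem already gives a super-polynomial gap between any two consecutive \emph{constant} levels. That argument composes a hypothetical simulation with itself $\Theta(k)$ times, and it does not yield an exponential gap. Theorem~\ref{thm:depth} attains their full exponent $\Omega(d/k)$ with one extra level, for every $k$.

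We use their measure, which is the rank of Nisan's coefficient matrix under an arbitrary partition of the positions. Nesting palindromes to obtain full rank is also their idea. Lemma~\ref{lem:rank} is a version of the decomposition arguments in \cite{HWY11,LMS16,LLS19}, and a general reduction from lower bounds to properties of parse trees was given by Fijalkow, Lagarde, Ohlmann and Serre \cite{FLOS20}. A related combinatorial problem, on pairing the up and down steps of a walk, was studied by Chistikov and Vyalyi \cite{CV20}.

Our contribution is the construction and analysis of the partitions in Sections~\ref{sec:structure} and~\ref{sec:main}. They force exactly the tree that the upper bound uses. All our hard polynomials have small circuits, so the results are separations inside $\VPnc$ and give no lower bound on unrestricted circuits.

\subsection{Proof Overview}

We give each position of a monomial a sign, and view the signs as the steps of a walk. A tree on these positions is \emph{level} if the walk has nearly the same height at the two ends of every node.

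\begin{description}
\item[Step 1:] If mirror positions get opposite signs, then the coefficient matrix of $\Pal_{\tau,L}$ has full rank. This forces a small circuit to have a level parse tree. It remains to find a walk for which every level tree contains $\tau$.
\item[Step 2:] A tree is a triangulation of a polygon. If the walk climbs along some interval, then a level triangulation has chords leaving that interval at all intermediate heights. We call them rungs.
\item[Step 3:] We build a climbing piece of walk $G(\tau)$ with a dip in its middle. If the rungs on its two sides end in one monotone stretch, then the dip has to be bracketed with its own surroundings. The dip holds smaller gadgets, and induction produces a copy of $\tau$. The simplest gadget already proves Theorem~\ref{thm:depth}.
\item[Step 4:] For Theorem~\ref{thm:minor}, every node $v$ of $\tau$ gets a private band of heights that holds several copies of $G(\tau)$. Either a rung joins the two mirrored blocks of $v$, or Step 3 applies to one of these copies. If the first case occurs for every $v$, then these rungs themselves form a copy of $\tau$.
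\end{description}

The last step is what makes the separation exact. The natural circuit pairs each gadget with its mirror image, and so the gadgets add nothing to its skeleton.

\subsection{Other Results: Hierarchies for Other Restrictions}\label{sec:other}

Let $\mathcal A$ be a family of trees that is closed under minors. We write $\VPnc[\mathcal A]$ for the families of polynomials, of polynomially bounded degree, that have polynomial size circuits with all skeletons in $\mathcal A$. The only inclusions among these classes are the trivial ones.

\begin{restatable}[All Minor-Closed Restrictions Are Distinct]{corollary}{corClasses}\label{cor:classes}
If $\mathcal A$ and $\mathcal B$ are closed under minors, then $\VPnc[\mathcal A]\subseteq\VPnc[\mathcal B]$ if and only if $\mathcal A\subseteq\mathcal B$.
\end{restatable}

The \emph{Strahler number} of a tree is the largest depth of a complete tree that is a minor of it. It is closely related to the index of a context-free derivation; see \cite{ELS14}. The Strahler number of a circuit is the maximum over the shapes of its parse trees. It is at most $1$ for skew circuits, and a parse tree of degree $d$ has Strahler number at most $\log d$. Circuits of Strahler number $2$ can already have non-skew depth $\Omega(d)$, so lower bounds for small non-skew depth do not apply to them.

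\begin{restatable}[A Hierarchy for the Strahler Number]{corollary}{corStrahler}\label{cor:strahler}
Let $\tau$ be the complete tree of depth $k$, and let $d$ be the degree of $\Pal_{\tau,L}$. This polynomial has a circuit of size $O(nd)$ and Strahler number $k+1$. Any circuit of Strahler number at most $k$ computing it has size at least $n^{\floor{d/(400\cdot32^k)}}/d^2$, which is $n^{\Omega(d^{1/6})}$ when $k\le\frac16\log d$.
\end{restatable}

One polynomial forces all trees at once. For even $d$, let $\Dyck_{n,d}$ be the sum of all well-bracketed words of length $d$ over $n$ types of brackets. These polynomials are complete for $\VPnc$ \cite{AJR16}.

\begin{restatable}[The Dyck Polynomial Needs Every Skeleton]{corollary}{corDyck}\label{cor:dyck}
If a circuit of size less than $n^{\floor{d/(400\ell^5)}}/d^2$ computes $\Dyck_{n,d}$, then every tree with $\ell$ leaves is a minor of one of its skeletons.
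\end{restatable}

Lastly, a brute-force simulation matches the exponent in Theorem~\ref{thm:depth}.

\begin{restatable}[Reducing Non-Skew Depth]{observation}{obsUpper}\label{obs:upper}
If a polynomial of degree $d$ has a circuit of size $s$, then it has one of non-skew depth at most $k$ and size $O(sd^3n^{d/(k+2)})$.
\end{restatable}

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} has the definitions. Section~\ref{sec:rank} reduces the lower bounds to statements about level trees, and Section~\ref{sec:structure} develops the tools for analysing such trees. The two main theorems are proved in Section~\ref{sec:main}, and their consequences in Section~\ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Circuits, Shapes and Skeletons}

A circuit is a directed acyclic graph with one output gate. Input gates are labelled by variables or field elements. Sum gates have any fan-in, and product gates have a left and a right child. The size is the number of gates. A product gate is \emph{skew} if one of its children is an input gate.

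\begin{definition}[Parse Trees, Shapes and Skeletons]
A parse tree of an input gate is that gate. A parse tree of a sum gate is a copy of the gate above a parse tree of one of its children. A parse tree of a product gate is a copy of the gate above parse trees of both children, in order. The parse trees of a circuit are those of its output. The \emph{value} of a parse tree is the ordered product of its leaf labels, and its \emph{degree} is the number of leaves labelled by variables.

The \emph{shape} of a parse tree is obtained by deleting all subtrees without variables and contracting nodes with one child. If the degree is at least $2$, the \emph{skeleton} is obtained from the shape by deleting its leaves and again contracting nodes with one child.
\end{definition}

A circuit computes the sum of the values of its parse trees. We say that a tree $T$ \emph{contains} $\tau$ if there is an embedding of $\tau$ in $T$ that uses only internal nodes of $T$.

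\begin{observation}\label{obs:contains}
A shape contains $\tau$ if and only if $\tau$ is a minor of its skeleton. In that case, the circuit has non-skew depth at least the depth of $\tau$.
\end{observation}

\begin{proof}
The nodes of the skeleton are internal nodes of the shape, with the same ancestor relation. This gives one direction.

For the other, let $\phi$ embed $\tau$ among the internal nodes. Move each $\phi(u)$ down for as long as it has exactly one internal child, and call the resulting node of the skeleton $\psi(u)$. Incomparable nodes stay incomparable. If $u$ has children $u',u''$, then $\phi(u')$ and $\phi(u'')$ are incomparable descendants of $\phi(u)$, so both lie strictly below $\psi(u)$. Hence $\psi$ is an embedding.

Finally, an internal node of the skeleton is a copy of a product gate with at least two variable leaves below each child. Such a gate is not skew.
\end{proof}

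\subsection{Walks and Level Trees}

Fix an integer $m\ge1$. Given a word $W$ over $\{\Up,\Dn\}$, replace each $\Up$ by $2m$ copies of $+1$ and each $\Dn$ by $2m$ copies of $-1$. This gives a sequence $\chi_1,\ldots,\chi_t$, which we call the \emph{signs of $W$}. The \emph{points} of the walk are $0,1,\ldots,t$, and the \emph{height} of a point $a$ is
\[
h(a)=\frac1{2m}\sum_{i\le a}\chi_i .
\]
Thus each letter changes the height by $1$. The \emph{rise} of a word is its total change in height. Its \emph{complement} $\overline W$ is obtained by exchanging $\Up$ and $\Dn$. Its \emph{mirror} $W^*$ is the reversal of $\overline W$, and retraces the heights of $W$ backwards.

Let $T$ be a tree with $t$ leaves. We identify the node whose leaves are $a+1,\ldots,b$ with the interval $[a,b]$, and call $\{a,b\}$ a \emph{chord} of $T$. Ancestry is then containment of intervals, and a node is internal exactly when $b-a\ge2$. If the points $0,\ldots,t$ are the vertices of a convex polygon, then the chords are the sides and diagonals of a triangulation. Each internal node forms a triangle with its two children. In particular, no two chords cross.

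\begin{definition}[Level Trees]
A tree with $t$ leaves is \emph{level} for $W$ if $|h(a)-h(b)|<1/2$ for each of its chords $\{a,b\}$. Equivalently, the signs below every node add up to less than $m$ in absolute value.
\end{definition}

\section{Converting Small Circuits into Level Trees}\label{sec:rank}

Suppose $\chi\in\{+1,-1,0\}^d$ has $N$ entries equal to $+1$ and $N$ entries equal to $-1$. Fix sets of variables $X_1,\ldots,X_d$, with $|X_i|=n$ if $\chi_i\ne0$ and $|X_i|=1$ otherwise. For a polynomial $f$, define an $n^N\times n^N$ matrix $M(f)$ as follows. A row chooses a letter from $X_i$ at every positive position $i$, and a column does the same at every negative position. Together they determine a word in $X_1\cdots X_d$, and the entry is the coefficient of that word in $f$.

In a parse tree of degree $d$, give the $i$-th variable leaf the sign $\chi_i$. A node is \emph{bad} if the signs below it add up to at least $m$ in absolute value.

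\begin{lemma}[The Rank Argument]\label{lem:rank}
Suppose $M(f)$ is non-singular, and $f$ is computed by a circuit of size $s<n^m/d^2$. Then the circuit has a parse tree of degree $d$ with no bad node.
\end{lemma}

\begin{proof}
Assume that every parse tree of degree $d$ has a bad node. We say that it has \emph{type} $(g,a,b)$ if its first bad node in post-order is a copy of the gate $g$, and the variable leaves below that node are $a+1,\ldots,b$. There are at most $sd^2$ types.

Fix a type that occurs. The nodes that precede a given node in post-order are those strictly below it and those to its left. So cutting at the first bad node gives a bijection between the parse trees of this type and the pairs consisting of
\begin{itemize}
\item a parse tree of $g$ of degree $b-a$ that has no bad node other than its root, when placed at positions $a+1,\ldots,b$;
\item a parse tree of the output with a hole at a copy of $g$, that has $a$ variable leaves to the left of the hole, $d-b$ to its right, and no bad node to its left.
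\end{itemize}
The two parts are chosen independently. Let $f_{g,a,b}$ be the sum of the values of the parse trees of this type. The coefficient of a word in $f_{g,a,b}$ is then a function of its letters at positions $a+1,\ldots,b$, times a function of its other letters.

Suppose $y$ of the positions $a+1,\ldots,b$ are positive and $z$ are negative, so that $|y-z|\ge m$. Then $M(f_{g,a,b})$ is the Kronecker product of an $n^y\times n^z$ matrix and an $n^{N-y}\times n^{N-z}$ matrix. Its rank is at most
\[
n^{\min(y,z)}\cdot n^{N-\max(y,z)}\le n^{N-m}.
\]
Since $M(f)$ is the sum of these matrices over all types, we get $n^N\le sd^2n^{N-m}$. This contradicts the bound on $s$.
\end{proof}

We now specialise to nested palindromes. Suppose each node $v$ of $\tau$ is assigned a word $\sigma_v$ over $\{\Up,\Dn\}$. Set $W_v=\sigma_v\sigma_v^*$ for a leaf, and $W_v=\sigma_vW_{v'}W_{v''}\sigma_v^*$ for a node with children $v',v''$. The word at the root is the \emph{walk of the assignment}.

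\begin{lemma}[Reduction to Level Trees]\label{lem:reduction}
Suppose $2m|\sigma_v|\le L$ for every $v$, and every tree that is level for the walk of the assignment contains $\tau$. Then any circuit of size less than $n^m/d^2$ computing $\Pal_{\tau,L}$ has a parse tree whose shape contains $\tau$.
\end{lemma}

\begin{proof}
In Definition~\ref{def:pal}, each node $v$ owns an \emph{opening block} of $L$ positions, occupied by $w$, and a \emph{closing block}, occupied by $w^R$. Pair the $i$-th position of the opening block with the $i$-th position from the end of the closing block. A word has coefficient $1$ in $\Pal_{\tau,L}$ if paired positions carry equal letters, and $0$ otherwise.

Give the opening block of $v$ the signs of $\sigma_v$, followed by zeros. Give each position of the closing block the negative of the sign of its partner. Take $X_i=X$ at the non-zero positions and $X_i=\{x_1\}$ elsewhere. Each positive position is paired with a negative one, so $M(\Pal_{\tau,L})$ is a permutation matrix.

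By Lemma~\ref{lem:rank}, some parse tree of degree $d$ has no bad node. Let $T$ be its shape. Delete the subtrees of $T$ in which all signs are zero, and contract nodes with one child. The resulting tree $T'$ is level for the walk of the assignment, and so it contains $\tau$. The internal nodes of $T'$ are internal nodes of $T$, with the same ancestor relation. Hence $T$ contains $\tau$.
\end{proof}

\section{Structural Statements about Level Trees}\label{sec:structure}

In this section, we fix a word $W$ and a tree $T$ that is level for it. Note that $T$ is also level for $\overline W$.

\subsection{Staircases and Their Rungs}

\begin{definition}[Risers, Staircases and Rungs]
A \emph{riser} is a word of the form $\Up V\Up$, of rise $H\ge2$, with the following property: if it starts at height $0$, then the part $V$ stays at heights in $[1,H-1]$. For example, $\Up\Up$ is a riser.

A \emph{staircase} is a word $\Up R_1\cdots R_j\Up$, where $j\ge0$ and the $R_i$ are risers. Suppose it, or its complement, occurs in $W$. The \emph{landings} of this occurrence are the points $z_0<\cdots<z_j$, where $z_0$ is the end of the first letter and $z_i$ is the end of the $i$-th riser.

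A \emph{rung} at a landing $z$ is a chord $\{a,b\}$ of $T$ with $|a-z|<2m$ and $|h(b)-h(z)|<1$. We call $a$ its \emph{near end} and $b$ its \emph{far end}.
\end{definition}

Landings are at least $4m$ apart, and their heights are at least $2$ apart. So if we take one rung at each landing in order, the near ends increase strictly and the heights of the far ends are strictly monotone.

\begin{lemma}[Rungs Exist]\label{lem:rungs}
Suppose a staircase or its complement occupies $[p,q]$, with landings $z_0,\ldots,z_j$. Then there are rungs $\{a_i,b_i\}$ at the $z_i$ whose far ends lie outside $[p,q]$, and such that $b_0,\ldots,b_j$ appear in this order in the list
\begin{equation}\label{eq:order}
p-1,\ p-2,\ \ldots,\ 0,\ t,\ t-1,\ \ldots,\ q+1 .
\end{equation}
\end{lemma}

\begin{proof}
By complementing $W$ if needed, we may assume that $h(p)<h(q)$. These heights differ by at least $2$, so $\{p,q\}$ is not a chord. Draw the segment from $p$ to $q$ in the polygon, and let $\{\alpha_1,\beta_1\},\ldots,\{\alpha_e,\beta_e\}$ be the chords that it crosses, in order. Here $p<\alpha_c<q$ and $\beta_c\notin[p,q]$. As the chords do not cross each other, the $\beta_c$ move weakly forward in the list \eqref{eq:order}.

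Put $\alpha_0=p$ and $\alpha_{e+1}=q$. The crossings cut the segment into pieces, each of which lies in one triangle. Hence $\alpha_c$ and $\alpha_{c+1}$ are equal or joined by a chord, and their heights differ by less than $1/2$.

For each $i$, let $c$ be the first index with $h(\alpha_c)\ge h(z_i)$. We have $h(p)+1\le h(z_i)\le h(q)-1$. Therefore $c\ge1$ and $h(\alpha_c)<h(z_i)+1/2$, which also gives $c\le e$. Set $a_i=\alpha_c$ and $b_i=\beta_c$. Since $T$ is level, $|h(b_i)-h(z_i)|<1$.

By the definition of a riser, the points of $[p,q]$ up to $z_i-2m$ have height at most $h(z_i)-1$, and those from $z_i+2m$ onwards have height at least $h(z_i)+1$. So $|a_i-z_i|<2m$. Finally, $c$ does not decrease as $i$ grows, which gives the claimed order.
\end{proof}

\subsection{A Gadget That Forces a Given Tree}

At each internal node of $\tau$, call a child with the most leaves \emph{heavy}, breaking ties to the right. Call the other child \emph{light}. Following heavy children from the root gives a path. We name its nodes $v_0,\ldots,v_r$ from the bottom, so that $v_0$ is a leaf and $v_r$ is the root. For $1\le i\le r$, let $\tau_i$ be the subtree at the light child of $v_i$.

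\begin{definition}[The Gadget]\label{def:gadget}
Define recursively
\[
S(\tau)=\Up\;G(\tau_1)\cdots G(\tau_r)\;(\Up\Up)\;G(\tau_r)\cdots G(\tau_1)\;\Up
\qquad\text{and}\qquad
G(\tau)=\Up^{A+1}\;\overline{S(\tau)}\;\Up^{A+1},
\]
where $A$ is the rise of $S(\tau)$.
\end{definition}

By induction, $S(\tau)$ is a staircase with $2r+1$ risers, and $G(\tau)$ is a riser. Indeed, $G(\tau)$ climbs from $0$ to $A+1$, comes down to $1$ while staying in $[1,A+1]$, and then climbs to $A+2$. When $\tau$ is a single leaf, $G(\tau)=\Up^5\Dn^4\Up^5$.

\begin{lemma}[Forcing a Tree]\label{lem:gadget}
Consider an occurrence of a staircase or its complement, in which the part between consecutive landings $z<z'$ is $G(\tau)$ or $\overline{G(\tau)}$ respectively. Let $\{a,b\}$ and $\{a',b'\}$ be rungs at $z$ and $z'$. Suppose the far ends $b,b'$ lie in an interval that is disjoint from $[a,a']$ and on which $h$ is monotone. Then $\tau$ has an embedding among the internal nodes of $T$ that are contained in $[a,a']$.
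\end{lemma}

\begin{proof}
We use induction on the number of leaves of $\tau$. By complementing $W$ if needed, assume that the part is $G(\tau)$. Let $[p,q]$ be the interval occupied by its middle piece $\overline{S(\tau)}$. The letter before $z$ and the letter after $z'$ are both $\Up$. Hence $a<p<q<a'$, and $h$ is increasing on both $[a,p]$ and $[q,a']$.

We first locate the two given rungs. The points $b,b'$ are on the same side of $[a,a']$, and $h(b)<h(b')$. Since the rungs do not cross,
\[
\text{either}\quad a<a'<b'<b\qquad\text{or}\qquad b'<b<a<a'.
\]
In both cases, a chord with one end strictly between $a$ and $a'$ has its other end in $[a,a']\cup[b',b]$. Otherwise it would cross one of the two rungs.

Apply Lemma~\ref{lem:rungs} to $[p,q]$, to get rungs $\{a_i,b_i\}$ for $0\le i\le 2r+1$. Every $b_i$ lies in one of the sets
\[
[a,p),\qquad [b',b],\qquad (q,a'].
\]
The list \eqref{eq:order} visits these sets in this order. It runs through the second set from $b$ to $b'$, and the height does not decrease during that run. On the other hand, $h(b_i)$ decreases strictly with $i$, because $\overline{S(\tau)}$ descends. So $b_r$ and $b_{r+1}$ cannot both be in $[b',b]$. This leaves two cases.

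\begin{description}
\item[Case 1: $b_0,\ldots,b_r\in[a,p)$.] For $0\le i\le r$, let $c_i$ be the node $[b_i,a_i]$. For $i\ge1$, let $I_i=[a_{i-1},a_i]$. The nodes $c_{i-1}$ and $c_i$ are rungs at the two ends of the first copy of $\overline{G(\tau_i)}$. Their far ends lie in $[a,p]$, where $h$ is monotone.
\item[Case 2: $b_{r+1},\ldots,b_{2r+1}\in(q,a'{]}$.] For $0\le i\le r$, let $c_i$ be the node $[a_{2r+1-i},b_{2r+1-i}]$. For $i\ge1$, let $I_i=[a_{2r+1-i},a_{2r+2-i}]$. The nodes $c_i$ and $c_{i-1}$ are rungs at the two ends of the second copy of $\overline{G(\tau_i)}$. Their far ends lie in $[q,a']$, where $h$ is monotone.
\end{description}

In either case, $c_0\subsetneq c_1\subsetneq\cdots\subsetneq c_r\subseteq[a,a']$. These nodes are internal, since $c_0$ has $p$ or $q$ in its interior. This already settles the base case $r=0$.

For $i\ge1$, the interval $I_i$ lies strictly between $p$ and $q$. So the induction hypothesis embeds $\tau_i$ among the internal nodes contained in $I_i$. Also, $I_i$ is a proper subinterval of $c_i$, and it shares only an endpoint with $c_{i-1}$. Thus the copy of $\tau_i$ is strictly below $c_i$ and incomparable with $c_{i-1}$. Mapping $v_i$ to $c_i$ for every $i$ completes the embedding of $\tau$.
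\end{proof}

\section{Separating Circuits by Their Skeletons}\label{sec:main}

\subsection{Two Simple Observations}

We begin with the upper bound in both theorems.

\begin{observation}\label{obs:circuit}
$\Pal_{\tau,L}$ has a circuit of size $O(nd)$ in which every parse tree has skeleton $\tau$. Its non-skew depth is the depth of $\tau$.
\end{observation}

\begin{proof}
Given a gate computing $g$, we can compute $\sum_i(x_ig)x_i$ with $2n$ skew product gates and one sum gate. To compute $P_v$, apply this operation $L$ times, starting from $1$ if $v$ is a leaf and from $P_{v'}\times P_{v''}$ otherwise. The operation is used $d/2$ times in all. The only non-skew gates are the products $P_{v'}\times P_{v''}$, and in each parse tree both their children have degree at least $2$.
\end{proof}

Next we bound the size of the gadget. Let $\lambda(\tau)$ be the largest number of light nodes on a path from the root of $\tau$ to a leaf. A light node has at most half as many leaves as its parent, so $\lambda(\tau)\le\log\ell$.

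\begin{observation}\label{obs:length}
If $\tau$ has $\ell$ leaves, then $G(\tau)$ has rise $H(\tau)\le6\ell^2$ and length at most $3(\lambda(\tau)+1)H(\tau)$.
\end{observation}

\begin{proof}
Definition~\ref{def:gadget} gives
\[
H(\tau)=6+2\sum_iH(\tau_i)\qquad\text{and}\qquad|G(\tau)|=2H(\tau)+2+2\sum_i|G(\tau_i)|.
\]
The trees $\tau_i$ have $\ell-1$ leaves in total, and at most $\ell/2$ each. By induction, $H(\tau)\le6+6\ell(\ell-1)\le6\ell^2$. Since $\lambda(\tau_i)+1\le\lambda(\tau)$, induction also gives $|G(\tau)|\le3H(\tau)+3\lambda(\tau)H(\tau)$.
\end{proof}

\subsection{Proof of the Hierarchy for Non-Skew Depth}

\thmDepth*

\begin{proof}
The first part is Observation~\ref{obs:circuit}. For the second, let $m=\floor{L/12}=\floor{d/(48k+72)}$. We may assume that $m\ge1$.

Assign $\Up^2$ to the root of the comb. Assign $\Up^6$ to every other internal node and to the rightmost leaf, and $\Up^4$ to the remaining leaves. Then $2m|\sigma_v|\le L$ for every $v$, and the walk of the assignment is
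\[
W=\Up\,(\Up^5\Dn^4\Up^5)^{k+1}\,\Up\;\Dn^{6k+8}.
\]
It is drawn below for $k=1$, with the rungs dashed.

\begin{center}
\begin{tikzpicture}[scale=0.2]
\draw[thick] (0,0)--(6,6)--(10,2)--(20,12)--(24,8)--(30,14)--(44,0);
\draw[dashed] (1,1)--(43,1);
\draw[dashed] (15,7)--(37,7);
\draw[dashed] (29,13)--(31,13);
\fill (1,1) circle (0.3) node[above left] {$z_0$};
\fill (15,7) circle (0.3) node[above left] {$z_1$};
\fill (29,13) circle (0.3) node[above left] {$z_2$};
\end{tikzpicture}
\end{center}

The walk starts with a staircase, on an interval $[0,q]$, whose $k+1$ risers are gadgets for a single leaf. After that it only descends.

Let $T$ be level for $W$. Lemma~\ref{lem:rungs} gives rungs with
\[
a_0<a_1<\cdots<a_{k+1}<q<b_{k+1}<\cdots<b_1<b_0 .
\]
The nodes $c_i=[a_i,b_i]$ are internal and strictly nested, and their far ends all lie on the final descent. By Lemma~\ref{lem:gadget}, for each $1\le i\le k+1$ there is an internal node $e_i\subseteq[a_{i-1},a_i]$. It is strictly below $c_{i-1}$ and incomparable with $c_i$.

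So $T$ contains the comb of depth $k+1$, with $c_0,\ldots,c_k$ as its internal nodes and $e_1,\ldots,e_{k+1},c_{k+1}$ as its leaves. By Lemma~\ref{lem:reduction} and Observation~\ref{obs:contains}, any circuit of size less than $n^m/d^2$ has non-skew depth at least $k+1$.
\end{proof}

\subsection{Proof for an Arbitrary Skeleton}

\thmMinor*

\begin{proof}
The first part is again Observation~\ref{obs:circuit}. Let $m=\floor{d/(400\ell^5)}$, and assume that $m\ge1$. Write $\lambda=\lambda(\tau)$ and $H=H(\tau)$. We use the staircase
\[
B=\Up\;G(\tau)^{2\lambda}\;\Up ,
\]
which has rise $\rho=2+2\lambda H$ and $2\lambda+1$ landings.

\paragraph{The assignment.}
Number the nodes of $\tau$ from $1$ to $2\ell-1$ by a depth-first traversal that lists a node, then its light subtree, and then its heavy subtree. Let $\nu(v)$ be the number of $v$. Let $\pi(v)$ be the number of its parent, with $\pi(v)=0$ for the root. Set
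\[
\sigma_v=\Up^{\rho\,\delta_v}\,B,\qquad\text{where }\delta_v=\nu(v)-\pi(v)-1 .
\]
We call the first factor the \emph{ramp} of $v$ and the second factor the \emph{staircase} of $v$. If $v$ is heavy, then $\delta_v$ is the number of nodes in the subtree of its light sibling. Otherwise $\delta_v=0$. In particular, $\delta_v<\ell$.

Using Observation~\ref{obs:length} and $\lambda+1\le\ell$, we get
\[
|\sigma_v|\le\ell(2+2\lambda H)+2+6\lambda(\lambda+1)H\le2\ell+2+48\lambda\ell^3\le48\ell^4 .
\]
Thus $2m|\sigma_v|\le96\ell^4m\le d/(4\ell)\le L$. By Lemma~\ref{lem:reduction} and Observation~\ref{obs:contains}, it is enough to show that any tree $T$ that is level for the walk of this assignment contains $\tau$.

\paragraph{The bands.}
The \emph{band} of $v$ is the open interval of heights between $(\nu(v)-1)\rho$ and $\nu(v)\rho$. Every word $W_u$ has rise zero. So, by induction from the root, $\sigma_u$ starts at height $\pi(u)\rho$ and ends at height $\nu(u)\rho$. The staircase of $u$ and its mirror stay in the closure of the band of $u$, and meet no other band.

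The ramp of $u$ and its mirror meet the band of $v$ only if $\pi(u)<\nu(v)<\nu(u)$. This means that $u$ is heavy and $v$ is in the subtree of its light sibling. For a given $v$, there are at most $\lambda$ such nodes $u$. Hence every point whose height is in the band of $v$ lies
\begin{itemize}
\item in the interior of the staircase of $v$ or of its mirror; or
\item in one of at most $2\lambda$ ramps and mirrored ramps, on each of which $h$ is monotone.
\end{itemize}

\paragraph{The rungs of one node.}
Fix $v$, and apply Lemma~\ref{lem:rungs} to its staircase. This gives $2\lambda+1$ rungs. Their far ends are outside the staircase. They have heights in the band of $v$, since the height of every landing is at distance at least $1$ from the ends of the band.

Suppose none of the far ends is in the mirror of the staircase. Then two of them lie in the same ramp or mirrored ramp. Its points outside the staircase are consecutive in the list \eqref{eq:order}, so it contains the far ends of the rungs at two consecutive landings. It is disjoint from the interval between their near ends, which lies in the interior of the staircase. The riser between these landings is $G(\tau)$. By Lemma~\ref{lem:gadget}, $T$ contains $\tau$, and we are done.

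\paragraph{Putting the nodes together.}
We may now assume that, for every $v$, there is a node $c_v$ of $T$ whose left end is in the interior of $\sigma_v$ and whose right end is in the interior of $\sigma_v^*$. Such a node is internal. It lies inside the interval occupied by $W_v$, and it strictly contains the interval occupied by $W_u$ for every proper descendant $u$ of $v$. If $u$ and $v$ are incomparable, then $W_u$ and $W_v$ occupy intervals with disjoint interiors. Therefore $v\mapsto c_v$ is an embedding, and $T$ contains $\tau$.
\end{proof}

\begin{remark}
The lower bounds only use the fact that $M(\Pal_{\tau,L})$ is non-singular. So they hold for every polynomial with the same set of monomials. Taking $\F=\mathbb Q$ and counting derivations, they also apply to context-free grammars in Chomsky normal form for this set of words, ambiguous or not.
\end{remark}

\section{Proofs of the Remaining Statements}\label{sec:rest}

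\corClasses*

\begin{proof}
If $\mathcal A\subseteq\mathcal B$, the inclusion holds by definition. Otherwise, fix $\tau\in\mathcal A\setminus\mathcal B$, and consider the family $(\Pal_{\tau,L})_{L\ge1}$ with $n=2$. It is in $\VPnc[\mathcal A]$ by the first part of Theorem~\ref{thm:minor}. No tree in $\mathcal B$ has $\tau$ as a minor. So by the second part, circuits with all skeletons in $\mathcal B$ need size $2^{\Omega(d)}$.
\end{proof}

\corStrahler*

\begin{proof}
The complete tree of depth $j+1$ is a minor of a shape if and only if the shape contains the complete tree of depth $j$. In one direction we drop the leaves of the embedded tree, and in the other we add the two children of each embedded leaf. By Observation~\ref{obs:contains}, the Strahler number of a shape is therefore one more than that of its skeleton. Now apply Theorem~\ref{thm:minor} with $\ell=2^k$. If $k\le\frac16\log d$, then $32^k\le d^{5/6}$.
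\end{proof}

\corDyck*

\begin{proof}
Let $\tau$ have $\ell$ leaves, and assume that $m=\floor{d/(400\ell^5)}\ge1$. Put $L=96\ell^4m$, so that $2L(2\ell-1)\le d$. Give the first $2L(2\ell-1)$ positions the signs used for $\Pal_{\tau,L}$ in Lemma~\ref{lem:reduction}, with the assignment from the proof of Theorem~\ref{thm:minor}.

At a non-zero position, let $X_i$ be the set of opening brackets if the position is in an opening block, and the set of closing brackets otherwise. At a zero position, allow only the corresponding bracket of the first type. An even number of positions remain. Give them the sign zero, and fix them to a well-bracketed word.

A word in $X_1\cdots X_d$ is well-bracketed exactly when paired positions carry brackets of the same type. So $M(\Dyck_{n,d})$ is a permutation matrix. The rest of the proof of Lemma~\ref{lem:reduction} applies unchanged, and we have shown that every level tree for this walk contains $\tau$.
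\end{proof}

\obsUpper*

\begin{proof}
Split every gate into its homogeneous components of degree at most $d$, and replace the components of degree zero by constants. This gives a circuit of size $O(sd^2)$. Let $e=\floor{d/(k+2)}$. Whenever a product gate has a child of degree at most $e$, expand that child as a sum of at most $n^e$ monomials. Multiply the other child by each monomial, one letter at a time and on the correct side, and add up the results. This takes $O(dn^e)$ gates, and all the new product gates are skew.

Both children of each remaining non-skew gate have degree at least $e+1$. So a path with $j\ge1$ such gates gives $(j+1)(e+1)\le d$. Since $e+1>d/(k+2)$, we get $j\le k$.
\end{proof}

\end{document}
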